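\documentclass[reprint,aps,pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\DU}{\ensuremath{{\searrow}{\nearrow}}}
\newcommand{\DUD}{\ensuremath{{\searrow}{\nearrow}{\searrow}}}
\newcommand{\UDU}{\ensuremath{{\nearrow}{\searrow}{\nearrow}}}

\begin{document}

\title{First passage under restart in discrete space and time: necessary and sufficient criteria for confined lattice random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A first passage process in discrete time is accelerated by geometric restart whenever its fluctuations exceed a threshold found by Bonomo and Pal. Their criterion probes only very rare restart and is silent when it fails. Here we determine what happens beyond it. For an arbitrary process we derive the best possible converse in terms of the mean and the variance. We also show that no protocol outperforms the best geometric restart by more than a factor $e$, which is sharp. We then solve the problem for the biased random walk between two absorbing walls, for every lattice size, bias and starting site. The mean completion time has at most two turning points as a function of the restart probability, so that there is only one candidate for the optimum. For walks that rest at least half of the time, the same holds for sharp restart and for every totally positive family of protocols. If the bias vanishes or points to the nearer wall, the fluctuation criterion is necessary and sufficient for geometric restart, and a spectral criterion plays the same role for arbitrary protocols. In the opposite case restart helps in a layer whose width grows logarithmically with the lattice size, while the fluctuation criterion detects only a bounded part of it.
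\end{abstract}

\maketitle

\section{Introduction}

Giving up can be the quickest way to finish. A search that is interrupted and begun afresh avoids its longest excursions, and this may more than repay the progress that is lost. The effect is well known for randomized algorithms \cite{Luby}. It became a subject in statistical physics with the work of Evans and Majumdar on diffusion \cite{EM,review}. The first question to ask of any process is whether restart helps it at all.

The renewal approach of Pal and Reuveni \cite{PR} addresses this question without reference to the details of the dynamics. Bonomo and Pal \cite{BP} carried it over to discrete space and time. They showed that geometric restart lowers the mean of a first passage time $N$ if its coefficient of variation obeys
\begin{equation}
CV^2>1-\frac{1}{\av N}. \label{cv}
\end{equation}
They applied this criterion to symmetric and biased random walks between two absorbing walls, whose statistics without restart are given in \cite{Luca1,Luca2}. In their examples, restart was harmful when (\ref{cv}) was violated.

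It has since been recognized that (\ref{cv}) is not necessary in general \cite{FP1,KM}. Exact statements are available under additional hypotheses, such as convexity of the mean completion time in the restart probability \cite{FP1}, a log-concave or log-convex distribution \cite{FP2}, or a monotone hazard rate \cite{KM}. Further sufficient conditions use the median or the long-time hazard rate \cite{ER,Belan}. Explicit formulas for bounded lattices with resetting were obtained in \cite{DG}. The work closest to ours is that of Pal and Prasad on drift-diffusion in an interval \cite{PP1,PP2}. They combined a Landau expansion at small rates with a numerical evaluation of the exact mean, and found both continuous and discontinuous transitions of the optimal rate. Such an expansion cannot exclude further minima at finite rates. To our knowledge, the number of minima and the range in which (\ref{cv}) is exact have not been established for the biased walk between two walls, either on the lattice or in the continuum.

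In this paper we determine the possible shapes of the whole curve, and we do so for a large class of protocols at once. We write the mean completion time as a weighted average of one explicit finite sequence, with weights that cannot create oscillations. The problem then reduces to the monotonicity of that sequence, which in turn reduces to the monotonicity of $\tanh(t)/t$.

The presentation runs as follows. Section~\ref{gen} treats a general process. It contains the converse of (\ref{cv}), the comparison of geometric and sharp restart, and the rule by which shapes are inherited. Section~\ref{walks} states the main result for confined walks and derives the exact criteria from it. Section~\ref{concl} concludes, and the longer proofs are in the appendices. We write $P_X$, $\av X$ and $G_X(z)=\av{z^X}$ for the mass function, mean and generating function of a random variable $X$, and we abbreviate $\mu=\av N$ and $\sigma^2=\mathrm{Var}(N)$.

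\section{First passage step under restart}
\label{gen}

Let the underlying process take $N\ge1$ steps. An attempt is abandoned after $R$ steps unless $N\le R$, and successive attempts use independent copies of $N$ and $R$. With $A_r=\av{\min(N,r)}$ and $F_r=\Pr(N\le r)$, the mean completion time is \cite{BP}
\begin{equation}
\av{N_R}=\frac{\sum_r P_R(r)A_r}{\sum_r P_R(r)F_r}. \label{mean}
\end{equation}
A protocol is \emph{beneficial} if $\av{N_R}<\mu$. Sharp restart, $R=r$, gives $T_r=A_r/F_r$. By (\ref{mean}), no protocol does better than $\inf_rT_r$ \cite{Luby,PR}. Geometric restart, $P_R(r)=p(1-p)^r$, gives
\begin{equation}
T(p)=\frac{1-G_N(z)}{s\,G_N(z)},\qquad z=1-p,\quad s=\frac{p}{1-p}, \label{geo}
\end{equation}
with the limits $T(0)=\mu$ and $T(1)=1/P_N(1)$. Equivalently,
\begin{equation}
T(p)-\mu=\frac{p\,\Phi(z)}{G_N(z)},\qquad \Phi(z)=\sum_{r\ge0}\phi_rz^r, \label{Phi}
\end{equation}
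where $\phi_r=A_r-\mu F_r=\mu\Pr(N>r)-\av{(N-r)_+}$ and $t_+=\max(t,0)$. Summation gives $\Phi(1)=\mu^2-\av{N(N+1)}/2$. Criterion (\ref{cv}) is thus $\Phi(1)<0$, or $\sigma^2>\mu(\mu-1)$.

\subsection{A criterion for geometric restart to be useless}

Let $\nu$ be the fractional part of $\mu>1$, and put
\begin{equation}
\sigma_*^2=(\mu-1)\left[1+\frac{\nu(1-\nu)}{\mu}\right]. \label{star}
\end{equation}
\emph{If $\sigma^2\le\sigma_*^2$, no geometric restart is beneficial. For every variance in the range $\sigma_*^2<\sigma^2\le\mu(\mu-1)$, there are processes for which it is beneficial and processes for which it is not.} Together with (\ref{cv}), this is everything that the first two moments can decide.

We use the classical method of bounding a transform by an interpolating polynomial \cite{Eckberg}. Let $k=\lfloor\mu\rfloor+1$. Let $N_*$ equal $1$ with probability $1/\mu$, and otherwise equal $k$ or $k+1$ with conditional mean $\mu+1$. It has mean $\mu$ and variance $\sigma_*^2$. Let $Q$ be the quadratic that agrees with $z^n$ at $n=1,k,k+1$. Its leading coefficient is positive, since $z^n$ is convex in $n$. The third derivative of $z^n$ is negative, so $z^n-Q(n)$ is a negative multiple of $(n-1)(n-k)(n-k-1)$. This product is non-negative at all integers $n\ge1$. Hence
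\[
G_N(z)\le\av{Q(N)}\le\av{Q(N_*)}=G_{N_*}(z).
\]
Now let $N_g$ be geometric on $\{1,2,\dots\}$ with mean $\mu$. It too equals $1$ with probability $1/\mu$ and otherwise has conditional mean $\mu+1$. At the integers, $z^n$ lies above its chord through $k$ and $k+1$, and therefore $G_{N_*}\le G_{N_g}$. Expression (\ref{geo}) decreases with $G_N$ and equals $\mu$ for $N_g$. Thus $T(p)\ge\mu$.

Mixtures of $N_*$ and $N_g$ cover the intermediate range of variances, and none of them is helped by geometric restart. For the opposite examples, raise $P_{N_*}(1)$ slightly and place the remaining mass on two adjacent integers so as to keep the mean. Then spread that mass over $\{2,3,\dots\}$, at fixed mean, until the variance is $\sigma^2$. The result has $T(1)=1/P_N(1)<\mu$.

\subsection{Geometric versus sharp restart}

\emph{For every process,}
\begin{equation}
\inf_pT(p)\le e\,\inf_R\av{N_R}, \label{e}
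\end{equation}
\emph{and $e$ cannot be replaced by a smaller constant.} In particular, if geometric restart is useless, no protocol gains more than a factor $e$.

To prove this, fix $r$ with $F_r>0$ and let $m=\av{N\,|\,N\le r}$. Then $A_r\ge m$, and Jensen's inequality gives $G_N(z)\ge F_rz^m$. Take $z=1-1/m$ in (\ref{geo}), or $z\to0$ if $m=1$. We get
\[
T(p)\le\frac{z^{1-m}}{(1-z)F_r}=\frac{m}{F_r}\Big(1-\frac1m\Big)^{1-m}\le e\,T_r .
\]
For sharpness, let $N=m$ with probability $\epsilon$ and $N=\infty$ otherwise. Then $T_m=m/\epsilon$, while $T(p)\ge(1-\epsilon)(1-1/m)^{1-m}T_m$ for all $p$. Now let $\epsilon\to0$ and $m\to\infty$. The argument refines the estimate by which Belan \cite{Belan} bounded the optimal Poisson mean by $2e$ times the median.

\subsection{Inheritance of shape}
\label{shape}

A sequence with values in $[0,\infty]$ is of \emph{type} \DU{} if it is first non-increasing and then non-decreasing. Type \DUD{} allows a third, non-increasing stretch. Any stretch may be empty, and the same terms apply to functions. Equivalently, the first type has no subsequence $t_1<t_2>t_3$, and the second has no subsequence $t_1<t_2>t_3<t_4$. Both types therefore survive pointwise limits.

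Consider a list of vectors $Z_k=(u_k,w_k)$ with non-negative entries. Its \emph{slopes} are the ratios $w_k/u_k$, with zero vectors skipped. A matrix is \emph{totally non-negative} if all its minors are non-negative. We need two rules, which are proved in Appendix~\ref{appA}.

\emph{Rule 1. If $K$ is totally non-negative, the slopes of the list $\sum_kK_{ik}Z_k$ inherit the type of the slopes of $Z$.}

\emph{Rule 2. If $M$ is tridiagonal, with non-negative entries and non-negative principal minors, the slopes of $(M^nZ)_1$, $n=0,1,2,\dots$, inherit the type of the slopes of $Z$.}

These rules belong to the classical theory of total positivity \cite{Karlin,KMcG}; see \cite{KVZ} for recent results on ratios of series. Call a family of protocols \emph{totally positive} if the kernel $P_R(r|\lambda)$ is totally non-negative in $\lambda$ and $r$. This covers all families with $P_R(r|\lambda)\propto w_r\lambda^r$, among them geometric ($\lambda=z$), negative binomial, binomial and Poisson restart times. By Rule 1 and (\ref{mean}), \emph{in any such family $\av{N_R}$ inherits, as a function of $\lambda$, the type of the sequence $T_r$.}

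We shall also use an elementary fact. If a summable sequence $\psi_r$ is non-negative for $r\le r_0$ and non-positive afterwards, then
\begin{equation}
\sum_r\psi_rz^r\ge z^{r_0}\sum_r\psi_r,\qquad 0<z<1. \label{one}
\end{equation}

\section{Applications to random walks}
\label{walks}

The walker of \cite{BP} steps to the right with probability $a=q(1+g)/2$, steps to the left with probability $b=q(1-g)/2$, and otherwise stays put. Here $0<q\le1$ and $|g|<1$. We place the absorbing walls at $0$ and $L$. The walker starts and restarts at $x$, and $y=L-x$. A ring of $L$ sites with one target is the same problem. We set
\[
\omega=a/b=e^{2v},\qquad \gamma=\sqrt{ab},
\]
so that $q=2\gamma\cosh v$ and $a-b=2\gamma\sinh v$.

As a function of the starting site, $G_N$ solves $\mathcal LG=sG$ with $G_0=G_L=1$, where $(\mathcal Lw)_j=aw_{j+1}+bw_{j-1}-qw_j$. Thus
\begin{equation}
G_N=\frac{e^{yv}\sinh x\theta+e^{-xv}\sinh y\theta}{\sinh L\theta}, \label{G}
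\end{equation}
where $\theta>|v|$ is fixed by $s=2\gamma(\cosh\theta-\cosh v)$. For $g\neq0$ the mean is $\mu=(LP_+-x)/(a-b)$, where $P_+=(1-\omega^{-x})/(1-\omega^{-L})$ is the probability of leaving through $L$.

Reflecting the lattice if necessary, we assume $x\le y$. The start is \emph{upstream} if $x<y$ and $g>0$, that is, if the bias points away from the nearer wall. All other starts, including those with $g=0$ or $x=y$, are called \emph{downstream}. Our main result is the following.

\emph{Let $q\le1/2$. The sequence $T_r$ is of type \DU{} for a downstream start and of type \DUD{} for an upstream start. The same holds for $\av{N_R}$ in every totally positive family of protocols.}

The two cases are proved in Appendices~\ref{appB} and \ref{appC}. The restriction on $q$ removes the parity effects that make $T_r$ a sawtooth at $q=1$ \cite{FP1}. It is not needed for geometric restart. Indeed, $G_N=\av{(1+s)^{-N}}$ depends on $s$ and $q$ only through $s/q$. Hence so does $qT(p)$, and the moments $q^k\av{N(N+1)\cdots(N+k-1)}$ do not depend on $q$. Statements about geometric restart may therefore be proved at $q=1/2$. Since $p=1-z$ reverses the order, we obtain:

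\emph{For every $q$, the function $T(p)$ is of type \DU{} for a downstream start and of type \UDU{} for an upstream start.}

The function $T(p)$ is rational, and it is constant only if $N$ is itself geometric. Apart from that case it has at most one local minimum in $(0,1]$. Since $T(0)=\mu$, the beneficial values of $p$ form a single interval, possibly empty. For $q\le1/2$ the same is true of the beneficial values of $r$, because $T_r\to\mu$.

\subsection{Symmetric walk and bias towards the nearer wall}

\emph{For a downstream start, geometric restart is beneficial for some $p$ if and only if (\ref{cv}) holds.}

Only necessity needs proof. The sequence $T_r$ is of type \DU{} and tends to $\mu$. Hence $\phi_r$ is either non-negative throughout, or first non-negative and then non-positive. If (\ref{cv}) fails, then $\Phi(1)\ge0$, and (\ref{one}) gives $\Phi(z)\ge0$ on $(0,1)$.

There is an equally explicit answer for arbitrary protocols. The largest eigenvalue of the absorbed walk is
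\[
\Lambda=1-q+q\sqrt{1-g^2}\,\cos(\pi/L).
\]
\emph{For a downstream start and $q\le1/2$, some restart protocol is beneficial if and only if}
\begin{equation}
\mu<\frac1{1-\Lambda}. \label{spec}
\end{equation}

To see this, write $\phi_r=\sum_{n\le r}w_n$ with $w_n=\Pr(N\ge n)-\mu P_N(n)$, and note that $\sum_nw_n=0$. The inverse hazard rate $\Pr(N\ge n)/P_N(n)$ tends to $1/(1-\Lambda)$. If (\ref{spec}) holds, then $w_n>0$ for large $n$, so $\phi_r<0$ for large $r$. This half is the slow-restart criterion of Eliazar and Reuveni \cite{ER}. Conversely, Appendix~\ref{appB} shows that the inverse hazard rate is of type \DU. If its limit is at most $\mu$, then $w_n$ is first non-negative and then non-positive. Since the total is zero, all partial sums $\phi_r$ are non-negative, and by (\ref{mean}) no protocol helps.

For the symmetric walk, $\mu=xy/q$ and $\av{N(N+1)}=xy(L^2+xy+1)/(3q^2)$. The two exact criteria become
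\begin{align}
\text{geometric restart:}&\quad 5xy<L^2+1,\\
\text{any protocol:}&\quad xy<\frac{1}{1-\cos(\pi/L)} .
\end{align}
As $L\to\infty$, the first gives the threshold $x/L=(5-\sqrt5)/10$ of \cite{PP1}. The second is less restrictive. For $L=18$ and $x=5$ we have $5xy=L^2+1$, so no geometric restart helps. Sharp restart does, since $xy=65<1/(1-\cos10^\circ)\approx65.8$.

\subsection{Bias away from the nearer wall}

For an upstream start, $T(p)$ may rise before it falls, and (\ref{cv}) is no longer necessary. Take $L=5$, $x=1$, $g=1/2$ and $q=1$. Then $\mu=568/121\approx4.69$ and $\av{N(N+1)}/2=272848/121^2\approx18.6<\mu^2$. The criterion is violated, and yet $T(1)=4<\mu$.

The main result supplies the exact replacement, because it leaves only one candidate to examine.

\emph{Geometric restart is beneficial if and only if $T(p)$ has a local minimum $p_+\in(0,1]$ with $T(p_+)<\mu$. In that case $p_+$ is the unique optimum.}

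\emph{For $q\le1/2$, some protocol is beneficial if and only if there is a first $r$ with $T_{r+1}>T_r$, and $T_r<\mu$ at that $r$. Sharp restart with this period is then optimal among all protocols.}

On the boundary of (\ref{cv}) one more moment settles the matter. \emph{If $\sigma^2=\mu(\mu-1)$, geometric restart is beneficial if and only if}
\begin{equation}
\av{N(N+1)(N+2)}<6\mu^3. \label{third}
\end{equation}
Indeed, here $\Phi(1)=0$ and
\begin{align*}
\Phi'(1)&=\frac{\mu\av{N(N-1)}}2-\frac{\av{(N+1)N(N-1)}}6\\
&=\mu^3-\frac{\av{N(N+1)(N+2)}}6 .
\end{align*}
If $\Phi'(1)>0$, then $\Phi<0$ just below $z=1$. Suppose instead that $\Phi'(1)\le0$. Since $T_r$ is of type \DUD{} with limit $\mu$, the signs of $\phi_r$ follow the pattern $+,-,+$, with some parts possibly absent. The partial sums $\psi_n=\sum_{r\le n}\phi_r$ tend to zero, so they follow the pattern $+,-$. We have $\Phi(z)=(1-z)\sum_n\psi_nz^n$ and $\sum_n\psi_n=-\Phi'(1)\ge0$. By (\ref{one}), $\Phi\ge0$ on $(0,1)$.

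Condition (\ref{third}) is the lattice form of the sign test on the second Landau coefficient in \cite{PP2}. The test was derived there for small rates. We see that no minimum at a larger rate can overturn it.

Explicit bounds locate the transition. Appendix~\ref{appD} shows that, for an upstream start and any $q$,
\begin{gather}
\inf_R\av{N_R}\ge\min(\mu,\tau_x),\quad \tau_x=\frac{\omega^x}{a-b}\sum_{k=1}^x(1-\omega^{-k}), \label{low}\\
\inf_pT(p)\le\frac{e\,x\,\omega^x}{(a-b)(1-\omega^{-y})}. \label{up}
\end{gather}
For $x=1$ we have $\tau_1=1/b=T(1)$. Next to the wall, therefore, restart helps if and only if $\mu>1/b$.

\subsection{Dependence on the starting site}

We now let $x$ range over the whole lattice. \emph{For all $L$, $q$ and $g$, the sites at which no geometric restart is beneficial form a non-empty block of consecutive sites.} The proof is in Appendix~\ref{appE}. There is thus at most one transition near each wall.

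Fix $g>0$ and $q$, let $L\to\infty$, and consider the sites $x<L/2$. We have $\tau_x\ge x\omega^x/a$ and $L(1-\omega^{-1})-x\le(a-b)\mu\le L$. By (\ref{low}), no protocol helps once $x\omega^x/L$ exceeds a constant that depends only on $g$. By (\ref{up}), geometric restart helps when $x\omega^x/L$ is below another such constant. \emph{The beneficial layer at the upstream wall therefore has width}
\begin{equation}
\frac{\ln L-\ln\ln L}{\ln\omega}+O(1), \label{layer}
\end{equation}
\emph{both for geometric restart and for arbitrary protocols.}

In contrast, for large $L$ criterion (\ref{cv}) can hold at these sites only if $\omega^x\le2$ (Appendix~\ref{appD}). It misses all but a bounded number of the sites in (\ref{layer}). For $g>1/3$ it misses every one of them, including $x=1$, where restart accelerates the process by a factor asymptotic to $L/\omega$.

Finally, let $L\to\infty$ with $x/L$, $Lv$ and $L\theta$ converging. Then $\gamma T/L^2$, computed from (\ref{geo}) and (\ref{G}), tends to the scaled mean completion time of drift-diffusion in an interval under Poisson resetting \cite{PP2}. Types survive limits, so the shapes \DU{} and \UDU{} hold in the continuum as well. That model therefore has at most one local minimum at a positive rate. A barrier separating this minimum from rate zero, which underlies the discontinuous transitions of \cite{PP2}, can occur only for an upstream start.

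\section{Conclusions}
\label{concl}

We have extended the criterion of Bonomo and Pal in two directions. For a general process in discrete time, Eq.~(\ref{star}) completes the information contained in the mean and the variance, and Eq.~(\ref{e}) gives the exact worst-case cost of restarting without a clock. For the confined biased walk we have classified the shape of the mean completion time. With a downstream start, this makes (\ref{cv}) and (\ref{spec}) necessary and sufficient. With an upstream start, the exact criterion is a comparison at a single local minimum, which we have not found in closed form for general $x$.

The shape result also survives a fixed overhead time per restart (Appendix~\ref{appC}), one of the extensions proposed in \cite{BP}. Our proof does rely on the mirror symmetry of the symmetrized transition matrix. It does not cover general site-dependent hopping or boxes in higher dimensions, and it would be interesting to know how many minima are possible there.

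\appendix

\section{Derivation of the two rules}
\label{appA}

We use two standard facts \cite{FJ}. Every square totally non-negative matrix is a limit of products of bidiagonal matrices with non-negative entries. A tridiagonal matrix with non-negative entries and non-negative principal minors is totally non-negative.

Rule 1 follows from the corner-cutting argument familiar in geometric design \cite{GM}. An upper bidiagonal factor replaces $Z_k$ by a non-negative combination of $Z_k$ and $Z_{k+1}$, whose slope lies between theirs. The new slopes are thus obtained by inserting intermediate values between the old ones and then deleting the old ones. Both operations preserve the type. Lower bidiagonal factors act in the same way. Rectangular matrices are padded with zeros, infinite sums are truncated, and the claim passes to the limit.

For Rule 2, place the row $(1,0,\dots,0)$ on top of $M$. The resulting matrix is totally non-negative, because a minor that involves the new row vanishes, equals $1$, or equals a minor of $M$. It maps $Z$ to the list $(Z_1,MZ)$. Apply it repeatedly, each time leaving the entries already split off unchanged. This produces
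\[
\big(Z_1,(MZ)_1,\dots,(M^{n-1}Z)_1,M^nZ\big)
\]
by totally non-negative maps, and Rule 1 applies.

\section{Derivation for a downstream start}
\label{appB}

Let $J$ be the tridiagonal matrix on the sites $1,\dots,L-1$ with diagonal entries $1-q$ and off-diagonal entries $\gamma$. Its eigenvalues $1-q+2\gamma\cos(k\pi/L)$ are non-negative for $q\le1/2$, since $2\gamma\le q$. The transition probabilities of the absorbed walk are $e^{v(k-j)}J_{jk}$, and $J$ is invariant under $j\to L-j$. Adding the two exits gives
\begin{equation}
P_N(n+1)=\gamma\,(J^nd)_{L-1},\qquad d=e^{yv}\delta_x+e^{-xv}\delta_y, \label{pmf}
\end{equation}
where $\delta_k$ is the unit vector at site $k$.

Suppose that $x<y$ and $\kappa=e^{Lv}\le1$. We fold the lattice about its midpoint. Put $f_k(n)=(J^n)_{k,L-1}$, and define $\tilde f_k=f_k+\kappa f_{L-k}$ for $k>L/2$ and $\tilde f_k=f_k$ otherwise. Then $\tilde f(0)=\delta_{L-1}$ and $P_N(n+1)=\gamma e^{-xv}\tilde f_y(n)$. Substitution in $f(n+1)=Jf(n)$ gives $\tilde f(n+1)=\tilde J\tilde f(n)$, where $\tilde J$ agrees with $J$ except near the midpoint. For $L=2h$ the changed entries are
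\[
\tilde J_{h,h-1}=\gamma(1-\kappa),\qquad \tilde J_{h+1,h}=\gamma(1+\kappa).
\]
For $L=2h+1$ they are
\begin{gather*}
\tilde J_{h,h}=1-q-\gamma\kappa,\qquad \tilde J_{h+1,h+1}=1-q+\gamma\kappa,\\
\tilde J_{h+1,h}=\gamma(1-\kappa^2).
\end{gather*}
Thus $\tilde J$ is tridiagonal and similar to $J$. Its entries are non-negative because $\kappa\le1$.

The principal minors and the spectrum of a tridiagonal matrix depend on its off-diagonal entries only through the products of opposite pairs. Hence $\tilde J$ shares them with a symmetric matrix. That matrix has the spectrum of $J$ and is therefore positive semidefinite. So $M=\tilde J^{\mathsf T}$ meets the conditions of Rule 2.

With $\tilde d=\gamma e^{-xv}\delta_y$ and $\tilde c=\sum_{i\ge0}M^i\tilde d\ge0$, we have
\[
P_N(n+1)=(M^n\tilde d)_{L-1},\quad \Pr(N\ge n+1)=(M^n\tilde c)_{L-1}.
\]
For $x=y$ the same formulas hold with $M=J$ and $\tilde d=\gamma d$.

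The slopes $\tilde c_k/\tilde d_k$ are infinite except at $k=y$, so they are of type \DU. Apply Rule 2 with the sites listed from $L-1$ downwards. It shows that $\Pr(N\ge n)/P_N(n)$ is of type \DU. The partial sums of the numerator and the denominator are $A_r$ and $F_r$. Partial summation is a totally non-negative map, so $T_r$ is of type \DU{} by Rule 1.

\section{Derivation for an upstream start}
\label{appC}

Now $v>0$ and $x<y$, and folding would produce a negative entry. We sum over time first instead.

\emph{An auxiliary walk.} For a vector $w$ on $0,\dots,L-1$, put $w_L=0$ and
\[
(Hw)_j=w_{j+1}+w_{j-1}-2w_j\cosh v\quad(j\ge1),
\]
with $(Hw)_0=0$. The matrix $\hat J=I+\gamma H$ is $J$ with an absorbing site $0$ attached. It is non-negative, tridiagonal and block triangular, so for $q\le1/2$ it meets the conditions of Rule 2. Write $[w]_r=(\hat J^rw)_{L-1}$. Then
\begin{equation}
[w]_{r+1}-[w]_r=\gamma[Hw]_r, \label{step}
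\end{equation}
and (\ref{pmf}) reads $P_N(r+1)=\gamma[d]_r$.

Let $U_k=\sinh(kv)/\sinh v$. These numbers obey
\begin{equation}
U_{i+l}=e^{lv}U_i+e^{-iv}U_l. \label{add}
\end{equation}
For $1\le k\le L-1$, $H$ maps the vector $j\mapsto U_{(k-j)_+}$ to $\delta_k$, and it annihilates $j\mapsto U_{L-j}$. Define
\begin{gather*}
D_j=e^{yv}U_{(x-j)_+}+e^{-xv}U_{(y-j)_+},\\
c_j=U_{L-j}-D_j,\qquad W_j=\sum_{k=1}^{L-1}c_kU_{(k-j)_+}.
\end{gather*}
By (\ref{add}),
\begin{equation}
c_j=\begin{cases}e^{(y-x)v}U_j,&0\le j\le x,\\ e^{(y-j)v}U_x,&x\le j\le y,\\ U_{L-j},&y\le j\le L.\end{cases} \label{c}
\end{equation}
Thus $c_0=0$, and $c_j>0$ in the interior. Moreover $HD=d$, $HW=c$ and $D_{L-1}=W_{L-1}=0$. Equation (\ref{step}) now gives, in turn, $[D]_r=F_r$, $[c]_r=1-F_r$ and $[W]_r=\gamma A_r$. Therefore
\begin{equation}
\gamma T_r=\frac{[W]_r}{[D]_r}. \label{ratio}
\end{equation}
By Rule 2, it is enough to show that $\rho_j=W_j/D_j$ is of type \DUD{} when read from large $j$ down to $0$.

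\emph{Shape of $\rho_j$.} We have $D_j>0$ for $j<y$, and $\rho_j=\infty$ for $y\le j\le L-2$. For $j\le y-2$, the sign of $\rho_{j+1}-\rho_j$ is that of $C_j=W_{j+1}D_j-W_jD_{j+1}$. The equations $HD=d$ and $HW=c$ give
\[
C_j-C_{j-1}=c_jD_j-d_jW_j.
\]
Hence $C_j$ increases along $0\le j\le x-1$, and again along $x\le j\le y-1$. We show below that $C_0>0$. It follows that $\rho_j$ increases on $0\le j\le x$. Beyond $x$, the sign of $C_j$ can change only once, from negative to positive. So $\rho_j$ is of type \UDU{} in $j$, and of type \DUD{} when read backwards.

\emph{The sign of $C_0$.} Put $c_\pm=\sum_kc_ke^{\pm kv}$ and $d_\pm=\sum_kd_ke^{\pm kv}$. For $j=0,1$ we have $2W_j\sinh v=e^{-jv}c_+-e^{jv}c_-$, and likewise for $D_j$. Hence
\[
C_0=\frac{c_+d_--c_-d_+}{2\sinh v}.
\]
From (\ref{pmf}), $d_+=2e^{yv}\cosh xv$ and $d_-=2e^{-xv}\cosh yv$.

To find $c_\pm$, use the sequence $u_k=ke^{\pm kv}$, which satisfies $u_{k+1}+u_{k-1}-2u_k\cosh v=\pm2e^{\pm kv}\sinh v$. Since $Hc=-d$, $c_0=c_L=u_0=0$ and $c_{L-1}=1$, summation by parts gives $\pm2c_\pm\sinh v=u_L-\sum_kd_ku_k$. That is,
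\[
c_+=y\,e^{yv}U_x,\qquad c_-=x\,e^{-xv}U_y.
\]
Altogether,
\[
C_0=\frac{xy\,e^{(y-x)v}\cosh xv\cosh yv}{\sinh^2v}\left[\frac{\tanh xv}{x}-\frac{\tanh yv}{y}\right].
\]
This is positive, because $x<y$ and $\tanh(t)/t$ decreases for $t>0$. The proof of the main result is complete.

\emph{Overhead.} If each restart costs an extra time $t_0$, the mean is $(A_r+t_0)/F_r-t_0$. In the upstream case this adds $\gamma t_0U_{L-j}$ to $W_j$. The equation $HW=c$ is unchanged, and $C_0$ increases by $\gamma t_0U_Lc_1>0$. In the downstream case one puts the vector $(0,t_0)$, of infinite slope, in front of the list before taking partial sums. In both cases the type is unchanged.

\section{Derivation of the upstream bounds}
\label{appD}

\emph{Lower bound.} Equation (\ref{ratio}) holds for every $q$, and $\hat J$ is non-negative. Hence $\gamma T_r\ge\min_j\rho_j$. As $r\to\infty$, only the weight of site $0$ survives in (\ref{ratio}), so $\rho_0=\gamma\mu$. Thus $\rho_j\ge\gamma\mu$ for $j\le x$.

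For $x\le j<y$, put $i=y-j$, so that $D_j=e^{-xv}U_i$. Keep only the terms $k\ge y$ in $W_j$, and use (\ref{c}) and (\ref{add}):
\[
W_j\ge\sum_{l=0}^{x-1}U_{x-l}U_{i+l}\ge U_i\sum_{l=0}^{x-1}e^{lv}U_{x-l}.
\]
Therefore
\[
\rho_j\ge\frac{\omega^x}{2\sinh v}\sum_{k=1}^x(1-\omega^{-k})=\gamma\tau_x,
\]
which proves (\ref{low}).

\emph{Upper bound.} Take $\theta=v+1/x$ in (\ref{G}). Convexity of $\cosh$ gives $s\ge(a-b)/x$. The second term of (\ref{G}) alone gives
\[
G_N\ge e^{-x(v+\theta)}(1-e^{-2y\theta})\ge e^{-1}\omega^{-x}(1-\omega^{-y}).
\]
Since $T(p)<1/(sG_N)$, this proves (\ref{up}).

\emph{Range of criterion (\ref{cv}).} Fix $g>0$ and $q$. All estimates below are uniform in $x<L/2$. Let $N'\ge N$ be the time the same walk needs to reach $L$ when the wall at $0$ is removed. It is a sum of $y$ independent one-site passage times, so it has mean $\mu'=y/(a-b)$ and variance $O(L)$. By the Cauchy--Schwarz inequality,
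\[
\av{N^2}\le\av{NN'}\le\mu\mu'+O(L^{3/2}).
\]
Also $\mu=P_+\mu'+O(1)$, because $x(1-P_+)\le x\omega^{-x}$ is bounded. In particular, $\mu$ is of order $L$. The criterion $\av{N(N+1)}>2\mu^2$ thus requires $P_+\le1/2+O(L^{-1/2})$. Since $P_+\ge1-\omega^{-x}$ and $x$ is an integer, this forces $\omega^x\le2$ for large $L$.

\section{Sites where geometric restart is useless}
\label{appE}

Fix $s>0$. Let $G_j$ and $\mu_j$ be the generating function and the mean for the starting site $j$, so that $\mathcal L\mu=-1$. By (\ref{geo}), restart at this $s$ fails to help exactly when
\[
\Delta_j=1/G_j-1-s\mu_j\ge0.
\]
Note that $\Delta_0=\Delta_L=0$.

Put $\xi_j=G_{j+1}/G_j$ and $\eta_j=G_{j-1}/G_j$. These lie on the line $a\xi+b\eta=q+s$, and
\[
E_j\equiv G_j(\mathcal L\Delta)_j=\frac a{\xi_j}+\frac b{\eta_j}-q+sG_j.
\]
By (\ref{G}), $G_j$ is a combination of $e^{(\theta-v)j}$ and $e^{-(\theta+v)j}$ with positive coefficients, since $\theta>|v|$. It is therefore log-convex, and $\xi_j$ increases with $j$. Along the line, the derivative of $a/\xi+b/\eta$ with respect to $\xi$ is $a(\eta^{-2}-\xi^{-2})$.

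If $\xi_j\le\eta_j$, then both $a/\xi_i+b/\eta_i$ and $G_i$ are non-increasing for $i\le j$. Hence $E_j\le E_i$ for all $i<j$. If $\xi_j\ge\eta_j$, then likewise $E_j\le E_k$ for all $k>j$. In either case, for interior sites,
\begin{equation}
E_j\le\max(E_i,E_k)\qquad(i<j<k). \label{qc}
\end{equation}

Suppose that $\Delta_i\ge0$, $\Delta_j<0$ and $\Delta_k\ge0$ for interior sites $i<j<k$. At the leftmost minimizer $j'$ of $\Delta$ on $[i,k]$ we have $E_{j'}>0$. The rightmost maximizer $i'$ of $\Delta$ on $[0,j']$ satisfies $0<i'<j'$, and there $E_{i'}<0$. Similarly, $E_{k'}<0$ for some $k'$ with $j'<k'<L$. This contradicts (\ref{qc}).

The interior sites with $\Delta_j\ge0$ are therefore consecutive, and so is their intersection over all $s$. This intersection contains any site that maximizes $\mu_j$. Indeed, at such a site the Markov property gives $\av{(N-r)_+}\le\mu\Pr(N>r)$, so that $\phi_r\ge0$ for all $r$.

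\end{document}
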